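# Planar traveling waves: an energy bound without the Morse index, and ground states at every subsonic speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gui, Lai, Qin and Wei recently bounded the energy of a planar Gross–Pitaevskii traveling wave by its action plus its Morse index. They deduced that finite-energy waves exist at every subsonic speed. We prove that the action alone bounds both the energy and the Morse index. It follows that at every subsonic speed there is a wave of least action among all nonconstant finite-energy waves. The energy bound and the existence theorem hold for a class of nonlinearities that includes the cubic–quintic model, all defocusing powers and a saturable model.

## 1. Introduction

Traveling waves of $i\Psi_t+\Delta\Psi+F(|\Psi|^2)\Psi=0$ in the plane solve
$$
ic\,u_x+\Delta u+F(|u|^2)u=0,\qquad u:\mathbb R^2\to\mathbb C. \tag{1}
$$
We normalize $F(1)=0$ and $F'(1)=-1$, so that the speed of sound is $\sqrt2$. The Gross–Pitaevskii (GP) equation is the case $F(s)=1-s$. Put $V(s)=\frac12\int_s^1F$ and
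$$
E(u)=\int\tfrac12|\nabla u|^2+V(|u|^2),\qquad
\mathcal E(u)=\int\tfrac12|\nabla u|^2+\tfrac14(1-|u|^2)^2 .
$$
A *wave* is a bounded $C^2$ solution of (1) with $\mathcal E(u)<\infty$. For GP we have $E=\mathcal E$, and boundedness is automatic [BR, Lemma 2.1]. The *action* is $I_c=E-cP$, where $P$ is the momentum, recalled in Section 2.

Write $\langle z,z'\rangle=\operatorname{Re}(z\overline{z'})$. When $F\in C^1$, the Morse index $\operatorname{ind}(u)$ is the supremum of the dimensions of the real subspaces of $C_c^\infty(\mathbb R^2,\mathbb C)$ on which
$$
Q(\varphi)=\int|\nabla\varphi|^2+c\langle i\varphi,\varphi_x\rangle-F(|u|^2)|\varphi|^2-2F'(|u|^2)\langle\varphi,u\rangle^2
$$
is negative definite.

### Previous results

Jones and Roberts [JR] predicted nonconstant GP waves for all $c\in(0,\sqrt2)$. In dimensions at least three, Mariş [M] proved that a wave of least action exists at every subsonic speed, for general $F$. He left the planar case open.

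In the plane, slow waves were constructed in [BS] for GP and in [LWZ] for cubic–quintic nonlinearities. Béthuel, Gravejat and Saut [BGS] obtained GP waves by constrained minimization, and Chiron and Mariş [CM] did so for general $F$. In those two works the speed is a Lagrange multiplier and cannot be prescribed. Bellazzini and Ruiz [BR] obtained GP waves for almost every subsonic speed, and remarked that their method adapts to other nonlinearities.

The best known result is due to Gui, Lai, Qin and Wei [GLQW]. For GP, and $c$ in a compact interval $J\subset(0,\sqrt2)$, they prove
$$
E(u)\le C_J\big(I_c(u)+\operatorname{ind}(u)\big). \tag{2}
$$
From (2) they deduce existence at every subsonic speed. They also obtain compactness when both action and index are bounded, and attainment of the least action among waves of index at most one.

### New results

We assume:

**(F1)** $F:[0,\infty)\to\mathbb R$ is continuous, $z\mapsto F(|z|^2)z$ is locally Lipschitz on $\mathbb C$, and $F(s)=1-s+O((1-s)^2)$ as $s\to1$.

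**(F2)** $F(s)\le-\frac12(1-s^{-2})$ for $s\ge1$.

No sign or monotonicity condition is imposed on $[0,1)$, so $V$ may take negative values. Given (F1), condition (F2) holds whenever $F$ is concave on $[1,\infty)$. The hypotheses cover GP and the power, cubic–quintic and saturable nonlinearities
$$
\frac{1-s^p}{p}\quad(p>0),\qquad
\frac{(1-s)(s-\alpha)}{1-\alpha}\quad(0<\alpha<1),\qquad
\frac{(1+\alpha)(1-s)}{1+\alpha s}\quad(\alpha>0).
$$

**Theorem A.** *Assume (F1) and (F2), and let $J\subset(0,\sqrt2)$ be a compact interval. There is $C=C(J,F)$ such that every wave with speed $c\in J$ satisfies*
$$
\mathcal E(u)\le C\,I_c(u)\exp\big(C\,I_c(u)\big). \tag{3}
$$
*If also $F\in C^1([0,\infty))$, the same bound holds for $\operatorname{ind}(u)$.*

**Theorem B.** *Assume (F1) and (F2). For every $c\in(0,\sqrt2)$ there is a nonconstant wave of speed $c$, and the infimum*
$$
\beta(c)=\inf\{I_c(u): u\text{ is a nonconstant wave of speed }c\}
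$$
*is attained. The function $\beta$ is positive, lower semicontinuous and locally bounded. After translations, every minimizing sequence $(u_n)$ has a subsequence converging to a minimizer $u$ in $C^2_{\rm loc}$, with $\nabla u_n-\nabla u\to0$ and $|u_n|^2-|u|^2\to0$ in $L^2(\mathbb R^2)$.*

**Corollary C.** *Let $u_n$ be GP waves with speeds $c_n\to c\in(0,\sqrt2)$ and $\sup_nI_{c_n}(u_n)<\infty$. Along a subsequence, there are nonconstant waves $u^1,\dots,u^N$ of speed $c$, with $N\ge0$, and mutually diverging centers $z_n^l$, such that $u_n(z_n^l+\cdot)\to u^l$ in $C^\infty_{\rm loc}$. The energy, momentum and action of $u_n$ converge to the sums of those of the $u^l$.*

For GP, these statements remove the Morse index from the energy bound, the compactness theorem and the minimization theorem of [GLQW]. To our knowledge, existence at every subsonic speed is also new for the other nonlinearities listed above. The proofs of Theorems A and B do not use (2) or the existence theorem of [BR].

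Two limitations should be noted. The bound (3) is exponential, so (2) remains sharper for GP waves known to have large action and small index. We do not know whether a linear bound holds without the index. Also, (F2) is not needed in higher dimensions [M].

### Method

We integrate along slanted lines. On a line where $u$ stays close to the constant state, a Hamiltonian identity (compare [G]) bounds the energy by the transverse derivatives. The other lines are detected by a function $q$ of the line's intercept. The three conservation laws of (1) bound the $\dot H^{1/2}$ seminorm of $q$ in terms of the action. A transition of $q$ has a logarithmic cost in $\dot H^{1/2}$, and this bounds the measure of the set of such lines.

## 2. Preliminaries

Let $J=[c_-,c_+]$, $c\in J$ and $S=(1-c_+^2/2)^{-1/2}$. Choose $\Lambda$ such that $|F(s)-(1-s)|\le\Lambda(1-s)^2$ on $[0,S]$ and $F(|z|^2)z$ is $\Lambda$-Lipschitz on $\{|z|^2\le S\}$. **In Sections 2–4, constants depend only on $J$ and $\Lambda$.**

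Integrating (F2) gives
$$
4sV(s)\ge(1-s)^2\qquad(s\ge1). \tag{4}
$$
For a solution $u$, write
$$
s=|u|^2,\qquad \eta=1-s,\qquad j=(j_1,j_2)=\langle iu,\nabla u\rangle,
$$
$$
D=|u_x|^2+\eta^2,\qquad w=|u_y|+|\nabla u_y|,\qquad K=K(u)=\int|u_y|^2 .
$$
Note that $s|u_x|^2=\frac14\eta_x^2+j_1^2$. A wave with $K=0$ is independent of $y$ and has finite energy, so it is a constant of modulus one.

The scalar product of (1) with $u$ gives
$$
-\tfrac12\Delta\eta=|\nabla u|^2+cj_1-sF(s). \tag{5}
$$
By a *periodic solution* we mean a $C^2$ solution of (1) that is periodic in both $x$ and $y$.

**Lemma 1.** *Every wave and every periodic solution satisfies $s\le S$ and $\|u\|_{C^{2,1/2}(\mathbb R^2)}\le C$. For a wave, $s\to1$ at infinity, $\nabla^2u\in L^2$, and $\|u_y\|_{H^2}^2\le CK$. In particular $\int w^2\le CK$.*

*Proof.* A bounded solution has bounded gradient, by interior elliptic estimates. For a wave, $\eta$ is therefore Lipschitz and square integrable, so it tends to zero at infinity.

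In either case, if $\sup s>S$, the supremum is attained. At a maximum point, (5), $|j_1|\le\sqrt s\,|u_x|$ and (F2) give
$$
0\ge\tfrac12\Delta s\ge-s\big(F(s)+c^2/4\big)>0,
$$
a contradiction. Interior $W^{2,p}$ and Schauder estimates now give the $C^{2,1/2}$ bound.

Differentiating (1) gives $|(\Delta+ic\partial_x)u_y|\le\Lambda|u_y|$ a.e. Since $1+|\xi|^2\le C\big(1+\big||\xi|^2+c\xi_1\big|\big)$, Plancherel's theorem gives the $H^2$ bound for a wave. Finally $u_{xx}\in L^2$ by (1). ∎

### Conservation laws

Define
$$
M=j_1-\tfrac c2\eta,\qquad H=\tfrac12|u_x|^2-V(s),\qquad G=\tfrac12|u_x|^2+V(s)+\tfrac c2j_1 .
$$
Take the scalar product of (1) with $iu$, $u_x$ and $u_y$ in turn. Using $\partial_xj_2-\partial_yj_1=2\langle iu_x,u_y\rangle$ in the last case, we obtain
$$
\partial_xM+\partial_yj_2=0, \tag{6}
$$
$$
\partial_x\big(H-\tfrac12|u_y|^2\big)+\partial_y\langle u_x,u_y\rangle=0, \tag{7}
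$$
$$
\partial_y\big(G-\tfrac12|u_y|^2\big)=\partial_x\big(\langle u_x,u_y\rangle+\tfrac c2j_2\big). \tag{8}
$$
We also rewrite (5) as
$$
R:=|u_x|^2+cj_1-sF(s)=-\tfrac12\eta_{xx}+\langle u,u_{yy}\rangle. \tag{9}
$$

### The action

A wave has degree zero on large circles, because $|u|\to1$ and $\nabla u\in L^2$. So there is a real function $\theta\in C^2(\mathbb R^2)$ with $u=|u|e^{i\theta}$ near infinity. There $j-\nabla\theta=-\eta\nabla\theta$, which is integrable. The momentum is
$$
P(u)=-\tfrac12\int(j_1-\theta_x).
$$
By (8), the integrable vector field
$$
\Big(G-\tfrac12|u_y|^2-\tfrac c2\theta_x,\ \ \langle u_x,u_y\rangle+\tfrac c2(j_2-\theta_y)\Big)
$$
is curl-free. Its Fourier transform is continuous and parallel to $\xi$, so it vanishes at $\xi=0$. The first component gives the usual Pohozaev identity
$$
I_c(u)=K(u). \tag{10}
$$
For GP this agrees with [GLQW, (3.2)].

The next lemma is a version of the modulus gap in [BGS].

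**Lemma 2.** *There is $\delta_0\in(0,\frac12)$ with the following property. Let $u$ be a wave, or a periodic solution $|u|e^{i\theta}$ with $\theta$ periodic. If $\|\eta\|_\infty\le\delta_0$, then $u$ is a constant of modulus one.*

*Proof.* In both cases $u=\sqrt s\,e^{i\theta}$ globally. Integrals are over the plane or over a period cell. By (6), the $L^2$ field $s\nabla\theta-\frac c2(\eta,0)$ is divergence-free, hence orthogonal to $\nabla\theta$. Thus
$$
(1-\delta_0)\|\nabla\theta\|_2\le\tfrac c2\|\eta\|_2 .
$$
Multiplying (5) by $\eta$ gives
$$
\tfrac12\|\nabla\eta\|_2^2+\int s\eta F(s)=\int\eta\Big(\frac{|\nabla\eta|^2}{4s}+s|\nabla\theta|^2\Big)+c\int s\eta\theta_x .
$$
Therefore
$$
(\tfrac12-C\delta_0)\|\nabla\eta\|_2^2+(1-\tfrac{c^2}2-C\delta_0)\|\eta\|_2^2\le0 .
$$
For small $\delta_0$ this forces $\eta=0$, and then $\nabla\theta=0$. ∎

## 3. Two densities

Let $\kappa=c^2/(4-2c^2)$. This constant is chosen so that
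$$
\kappa(cj_1-\eta)=\kappa cM-\tfrac{c^2}4\eta . \tag{11}
$$
For a constant $k>0$, put $\phi=\exp(-k\eta)$ and define
$$
Y=2H+\tfrac12\eta_x^2-\eta R,
$$
$$
\mu=|u_x|^2+\tfrac{c^2}4\eta-\kappa cM+2k\kappa H+\kappa\phi\big(R+\tfrac k2\eta_x^2\big).
$$
By (9) and the identity $G+H-\frac c2M=|u_x|^2+\frac{c^2}4\eta$, these can be written as
$$
Y=2H+\tfrac12(\eta\eta_x)_x-\eta\langle u,u_{yy}\rangle, \tag{12}
$$
$$
\mu=G+(1+2k\kappa)H-\big(\tfrac c2+\kappa c\big)M-\tfrac\kappa2(\phi\eta_x)_x+\kappa\phi\langle u,u_{yy}\rangle. \tag{13}
$$

**Lemma 3.** *There are positive constants $k,a,D_0,\delta$ such that, for every wave:*

*(a) $Y\ge aD$ at every point where $D\le D_0$;*

*(b) $|\mu|\le CD$ everywhere, and $\mu\ge aD$ at every point where $|M|+|H|\le\delta$.*

*Proof.* By Lemma 1, $D$ is uniformly bounded. Until $k$ is fixed, we indicate dependence on it by a subscript. Write
$$
R=cj_1-\eta+r,\qquad r=|u_x|^2+\eta-sF(s).
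$$
Since $|\eta-sF(s)|\le C\eta^2$, we have $|r|\le CD$ and $r\ge-C\eta^2$.

Using $|u_x|^2=\frac14\eta_x^2+j_1^2+O(D^{3/2})$ and $V=\frac14\eta^2+O(|\eta|^3)$, we find
$$
Y=\tfrac34\eta_x^2+j_1^2-c\eta j_1+\tfrac12\eta^2+O(D^{3/2}).
$$
The quadratic form is positive definite because $c\le c_+<\sqrt2$. Hence $Y\ge a_0D-CD^{3/2}$ for some $a_0>0$. This gives (a).

For (b), we use (11) in two ways. First, expanding $\phi$,
$$
\begin{aligned}
\mu&=|u_x|^2+\kappa r+2k\kappa H+\kappa(\phi-1)R+\tfrac{k\kappa}2\phi\eta_x^2\\
&=|u_x|^2+\kappa r+k\kappa Y+O_k(D^{3/2}).
\end{aligned}
$$
So $|\mu|\le C_kD$, and
$$
\mu\ge(k\kappa a_0-C)D-C_kD^{3/2}. \tag{14}
$$
Second, we have the exact formula
$$
\mu=|u_x|^2+\kappa\phi r+\Big[\tfrac{c^2}4\eta(1-\phi)+\tfrac{k\kappa}2\phi\eta_x^2\Big]+\kappa c(\phi-1)M+2k\kappa H .
$$
Both terms in the bracket are nonnegative. We claim that their sum is at least $\frac{c^2k}4\phi\eta^2-C_k(|M|+|H|)$.

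If $\eta\ge0$, this follows from $1-\phi\ge k\eta\phi$. If $\eta<0$, then (4) gives
$$
\eta_x^2=8s(V+H)-4\big(M+\tfrac c2\eta\big)^2\ge(2-c^2)\eta^2-C(|M|+|H|),
$$
and the claim follows because $\kappa(2-c^2)=c^2/2$. Consequently
$$
\mu\ge|u_x|^2+\big(\tfrac{c^2k}4-C\big)\phi\eta^2-C_k(|M|+|H|). \tag{15}
$$

Fix $k$ so that $k\kappa a_0-C\ge2$ in (14) and $c^2k/4-C\ge1$ in (15), for all $c\in J$. After decreasing $D_0$, (14) gives $\mu\ge D$ where $D\le D_0$. Inequality (15) gives $\mu\ge a_1D-C_1(|M|+|H|)$ for some $a_1,C_1>0$. So $\mu\ge a_1D/2$ where $D\ge D_0$ and $|M|+|H|\le\delta:=a_1D_0/(2C_1)$. ∎

## 4. The energy estimate

Let $u$ be a wave. For $1\le|\sigma|\le2$, set
$$
\ell_t=\{(t+\sigma y,y):y\in\mathbb R\},\qquad \Pi_\sigma h(t)=\int_{\mathbb R}h(t+\sigma y,y)\,dy .
$$
Changing variables to $(t,y)$ and integrating in $y$ gives two elementary facts.

* If $h\in W^{1,1}(\mathbb R^2)$, then $\Pi_\sigma h\in W^{1,1}(\mathbb R)$ and $(\Pi_\sigma h)'=\Pi_\sigma h_x=-\sigma^{-1}\Pi_\sigma h_y$ a.e.
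* If $h_1,h_2\in L^1(\mathbb R^2)$ and $\partial_xh_1+\partial_yh_2=0$, then $\Pi_\sigma h_1=\sigma\Pi_\sigma h_2$ a.e. Indeed, the difference is integrable and has zero distributional derivative.

Define
$$
f=\Pi_\sigma D,\qquad g=\Pi_\sigma(w^2),\qquad m(t)=\sup_{\ell_t}\big(|M|+|H|\big).
$$
By Lemma 1, $\int g\le CK$, and both $D$ and $\eta\eta_x$ belong to $W^{1,1}(\mathbb R^2)$. We use the absolutely continuous representative of $f$.

**Lemma 4.** *For almost every $t$:*

*(a) $|f'|\le C\sqrt{fg}$ and $\sup_{\ell_t}\sqrt D\le Cf(t)^{1/3}$;*

*(b) if $D\le D_0$ on $\ell_t$, then $f(t)\le Cg(t)$.*

*Proof.* We have $|D_y|+|(\eta\eta_x)_y|\le C\sqrt D\,w$. The first fact above and the Cauchy–Schwarz inequality give
$$
|f'|+\big|\Pi_\sigma\big((\eta\eta_x)_x\big)\big|\le C\sqrt{fg}.
$$
The second bound in (a) holds because $\sqrt D$ is uniformly Lipschitz.

By (7) and the second fact, $\Pi_\sigma H=\frac12\Pi_\sigma|u_y|^2+\sigma\Pi_\sigma\langle u_x,u_y\rangle$. So (12) gives $|\Pi_\sigma Y|\le C(g+\sqrt{fg})$. Under the hypothesis of (b), Lemma 3(a) gives $af\le\Pi_\sigma Y$. Young's inequality finishes the proof. ∎

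For a measurable function $h$ on $\mathbb R$, let
$$
[h]^2=\iint\frac{|h(t)-h(t')|^2}{|t-t'|^2}\,dt\,dt' .
$$
For $h$ in $L^1$ or $L^2$, this equals $\int|\tau||\hat h(\tau)|^2d\tau$, where $\hat h(\tau)=\int h(t)e^{-it\tau}dt$.

**Lemma 5.** *There is $\sigma\in[1,2]$ such that $[\Pi_\sigma\mu]^2+[m]^2\le CK$.*

*Proof.* Consider the cone $\Gamma=\{\xi:|\xi_1|\le|\xi_2|\le2|\xi_1|\}$. The functions $M,H,G$ are in $L^2(\mathbb R^2)$. The functions
$$
j_2,\quad |u_y|^2,\quad \langle u_x,u_y\rangle,\quad (\phi\eta_x)_y,\quad \phi\langle u,u_{yy}\rangle
$$
are bounded pointwise by $Cw$, so their $L^2$ norms are at most $C\sqrt K$.

On $\Gamma$, $|\xi_1|$ and $|\xi_2|$ are comparable. Hence (6)–(8) show that $\hat M$, $\hat H$ and $\hat G$ have $L^2(\Gamma)$ norm at most $C\sqrt K$. The same holds for the Fourier transform of $(\phi\eta_x)_x$. By (13),
$$
\int_\Gamma|\hat\mu|^2\le CK .
$$
By Lemma 3(b), $\mu\in L^1$. The Fourier transform of $\Pi_\sigma\mu$ is $\hat\mu(\tau,-\sigma\tau)$. The map $(\tau,\sigma)\mapsto(\tau,-\sigma\tau)$ has Jacobian $|\tau|$, so
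$$
\int_1^2[\Pi_\sigma\mu]^2d\sigma=\int_1^2\!\!\int_{\mathbb R}|\tau|\,|\hat\mu(\tau,-\sigma\tau)|^2d\tau\,d\sigma\le\int_\Gamma|\hat\mu|^2\le CK .
$$
Choose $\sigma\in[1,2]$ with $[\Pi_\sigma\mu]^2\le CK$.

Next, (6) and (7) give $M_x=-\langle iu,u_{yy}\rangle$ and $H_x=-\langle u_x,u_{yy}\rangle$. Direct differentiation gives $|M_y|+|H_y|\le Cw$. Therefore
$$
W(t,y)=(|M|+|H|)(t+\sigma y,y)
$$
belongs to $H^1(\mathbb R^2)$, with $\|\nabla W\|_2^2\le CK$.

Let $W^*$ be the Steiner symmetrization of $W$, that is, its symmetric decreasing rearrangement in $y$ for each fixed $t$. The Pólya–Szegő inequality for Steiner symmetrization [BrS] states that $W^*\in H^1$ and $\|\nabla W^*\|_2\le\|\nabla W\|_2$. For a.e. $t$, the trace of $W^*$ on $\{y=0\}$ is
$$
\lim_{y\to0}W^*(t,y)=\sup_yW(t,y)=m(t).
$$
The trace inequality gives $[m]^2\le C\|\nabla W^*\|_2^2\le CK$. ∎

The next lemma is the logarithmic cost of a transition in $\dot H^{1/2}$, familiar from nonlocal phase transitions [ABS].

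**Lemma 6.** *Let $q:\mathbb R\to\mathbb R$ be measurable and $b>0$. Put $A=\{q>b\}$ and $A'=\{q>b/2\}$. If $|A'|<\infty$, then*
$$
|A|\le\tfrac12|A'\setminus A|\,\exp\big([q]^2/b^2\big)
$$
*whenever $[q]<\infty$.*

*Proof.* We may assume $|A|>0$. Let $k_n(t)=\min(n,t^{-2})$. Then
$$
\iint_{A\times(\mathbb R\setminus A')}k_n(t-t')=|A|\int k_n-\iint_{A\times A'}k_n(t-t').
$$
By the Riesz rearrangement inequality [LL, Chapter 3], the last integral does not decrease when $A$ and $A'$ are replaced by centered intervals of the same lengths. Let $n\to\infty$ and compute the integral for intervals. This gives
$$
[q]^2\ge\frac{b^2}2\iint_{A\times(\mathbb R\setminus A')}\frac{dt\,dt'}{|t-t'|^2}\ge b^2\log\Big(1+\frac{2|A|}{|A'\setminus A|}\Big).
$$
The right side is $+\infty$ if $|A'\setminus A|=0$, so that case cannot occur. ∎

**Proof of (3).** Take $\sigma$ from Lemma 5 and put
$$
q=|\Pi_\sigma\mu|+m .
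$$
Then $[q]^2\le CK$. By Lemma 4(a), there is a constant $f_0>0$ such that, for a.e. $t$, the inequality $f(t)\le f_0$ implies $D\le D_0$ on $\ell_t$. Let $b=\min(\delta,af_0)$, and define $A,A'$ as in Lemma 6.

*Lines outside $A$.* If $q(t)\le b$, then $|M|+|H|\le\delta$ on $\ell_t$. Lemma 3(b) gives $af(t)\le\Pi_\sigma\mu(t)\le af_0$. Together with Lemma 4(b), this shows that
$$
f\le f_0\quad\text{and}\quad f\le Cg\qquad\text{a.e. on }\mathbb R\setminus A. \tag{16}
$$
In particular, $\int_{\mathbb R\setminus A}f\le CK$.

*The measure of $A$.* Since $|\mu|\le CD$ and $|M|+|H|\le C\sqrt D$, Lemma 4(a) gives $q\le C(f+f^{1/3})$. So $f\ge b'$ a.e. on $A'$, for a constant $b'>0$. As $f\in L^1$, the set $A'$ has finite measure. Moreover,
$$
|A'\setminus A|\le\frac1{b'}\int_{\mathbb R\setminus A}f\le CK .
$$
Lemma 6 now gives $|A|\le CK\exp(CK)$.

*Lines in $A$.* The function $\sqrt{\max(f,f_0)}$ is locally absolutely continuous. By (16), it equals $\sqrt{f_0}$ a.e. outside $A$, so its derivative vanishes a.e. there. On $A$, its derivative is bounded in absolute value by $C\sqrt g$, by Lemma 4(a). Thus
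$$
\sup\sqrt f\le\sqrt{f_0}+C\int_A\sqrt g\le\sqrt{f_0}+C\sqrt{K|A|}.
$$

Combining these estimates,
$$
2\mathcal E(u)\le K+\int f\le CK+C|A|\big(1+K|A|\big)\le CK\exp(CK).
$$
By (10), this is (3), with a constant depending only on $J$ and $\Lambda$. ∎

## 5. The Morse index

Assume $F\in C^1([0,\infty))$. Constants in this section depend on $J$ and $F$. To complete Theorem A, it suffices to prove
$$
\operatorname{ind}(u)\le C\,\mathcal E(u). \tag{17}
$$

Let $\omega$ be the integrand of $Q(\varphi)$. Where $u\neq0$, write $\varphi=u\zeta$ with $\zeta=\zeta_1+i\zeta_2$. The field $\mathbf b=2j+(cs,0)$ is divergence-free by (6). Expanding $\omega$ and using (5),
$$
\omega=s|\nabla\zeta|^2+\tfrac12\operatorname{div}(|\zeta|^2\nabla s)+\mathbf b\cdot(\zeta_1\nabla\zeta_2-\zeta_2\nabla\zeta_1)-2F'(s)s^2\zeta_1^2 .
$$
Hence $\omega=\omega_0+\operatorname{div}X$, where
$$
\omega_0=s|\nabla\zeta|^2+2\zeta_1\mathbf b\cdot\nabla\zeta_2-2F'(s)s^2\zeta_1^2,\qquad
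X=\tfrac12|\zeta|^2\nabla s-\zeta_1\zeta_2\mathbf b .
$$
We have $\omega_0\ge0$ wherever $|\mathbf b|^2\le-2F'(s)s^3$. At $s=1$, $j=0$ this inequality is strict, since $c^2<2$. So there is $D_1>0$ such that $s\ge\frac12$ and $\omega_0\ge0$ outside the set
$$
B=\{|\nabla u|^2+\eta^2\ge D_1\}.
$$

The function $|\nabla u|^2+\eta^2$ is uniformly Lipschitz. Therefore the $1$-neighborhood of $B$ lies in a union $\Omega$ of at most $C\mathcal E(u)$ unit lattice squares. Choose $0\le\chi\le1$, supported in $\Omega$ and equal to $1$ near $B$, with $|\nabla\chi|\le C$.

Everywhere we have $\omega\ge\frac12|\nabla\varphi|^2-C|\varphi|^2$. Outside $B$, the same bound holds for $\omega_0$, and $|X|\le C|\varphi|^2$. Hence
$$
Q(\varphi)=\int\chi\omega+(1-\chi)\omega_0+\nabla\chi\cdot X\ \ge\ \int_\Omega\tfrac12|\nabla\varphi|^2-C|\varphi|^2 .
$$
Divide $\Omega$ into squares of a sufficiently small fixed side. By Poincaré's inequality, $Q(\varphi)\ge0$ whenever $\varphi$ has mean zero on each of them. These are at most $C\mathcal E(u)$ real linear conditions. This proves (17) and Theorem A. ∎

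**Proof of Corollary C.** Theorem 1.3 of [GLQW] gives the stated conclusion under the hypothesis $\sup_n\big(I_{c_n}(u_n)+\operatorname{ind}(u_n)\big)<\infty$. The constant phases in that theorem converge along a subsequence and can be absorbed into the profiles. By Theorem A, the hypothesis follows from the bound on the action. ∎

## 6. Existence at every speed

**Proposition 7.** *For every compact interval $J\subset(0,\sqrt2)$ there is $C=C(J,F)$ such that each $c\in J$ is the speed of a nonconstant wave with $K\le C$.*

We approximate by tori, as in [BGS], and use Struwe's monotonicity argument [S], as in [BR]. The perturbation is chosen so that monotonicity bounds $K$ directly.

*Proof.* Fix $c\in J=[c_-,c_+]$. We apply Sections 2–4 on $J'=[c_-/2,c_+]$, which has the same value of $S$.

Redefine $F(s)=F(S)+S-s$ for $s>S$. This preserves (F1) and (F2). By Lemma 1, it does not change the waves with speed in $J'$. Now $|V(s)|\le C(1-s)^2$ and $|V(s)-\frac14(1-s)^2|\le C|1-s|^3$ for all $s\ge0$.

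For $\lambda\in[0,1]$, put
$$
c_\lambda=\frac c{1+\lambda}\in J',\qquad F_\lambda(s)=\frac{F(s)+\lambda(1-s)}{1+\lambda}.
$$
The functions $F_\lambda$ satisfy (F1) and (F2) with a common $\Lambda$. So Lemmas 1 and 2 and the estimate (3) hold for $(c_\lambda,F_\lambda)$, uniformly in $\lambda$.

Let $\mathbb T_L=(\mathbb R/L^2\mathbb Z)\times(\mathbb R/L\mathbb Z)$. For $\varepsilon\in(0,1]$ and $\tau\in[0,1]$, define the following $C^1$ functionals on $H^1(\mathbb T_L,\mathbb C)$, with all integrals taken over $\mathbb T_L$:
$$
\mathcal B(v)=\varepsilon\,\mathcal E(v)+\tfrac12\int|v_y|^2,\qquad
\Phi_\tau(v)=E(v)+\tfrac c2\int\langle iv,v_x\rangle+\tau\mathcal B(v).
$$

**Step 1: mountain-pass geometry.** Choose a smooth function $\vartheta(x)$, equal to $0$ near $-\infty$ and to $-2\pi$ near $+\infty$, with $\int\vartheta'^2\le c_-$. Let
$$
v_*=1+\chi(y)\big(e^{i\vartheta(x)}-1\big),
$$
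where $\chi\in C_c^\infty(\mathbb R)$ equals $1$ on a long interval and has two transition layers of fixed shape. For large $L$, we regard $v_*$ as a function on $\mathbb T_L$.

Each horizontal line in the region $\chi=1$ contributes at most $\int\vartheta'^2-\pi c\le-2c_-$ to $\Phi_\tau(v_*)$. The transition layers contribute a bounded amount. So we may fix $\chi$ such that $\Phi_\tau(v_*)<0$ for all $c,\varepsilon,\tau$ under consideration.

Let
$$
h(\tau)=\inf_\gamma\max_{[0,1]}\Phi_\tau\circ\gamma,
$$
where $\gamma$ ranges over continuous paths from $1$ to $v_*$. The function $h$ is nondecreasing. The straight path gives $h\le h_*$, with $h_*$ independent of $L$, $\varepsilon$ and $c\in J$.

We claim that $h(0)>0$. Suppose $v$ is at a small $H^1$ distance $d$ from the circle of unimodular constants. After a rotation, the nearest point is $1$. Then $v=1+v_1+iv_2$ with $v_1,v_2$ real and $\int v_2=0$. By the Sobolev inequality,
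$$
\Phi_0(v)=\int\tfrac12|\nabla v|^2+v_1^2+cv_1\partial_xv_2\ +O_L(d^3).
$$
Since $c<\sqrt2$, Poincaré's inequality gives $\Phi_0(v)\ge a_Ld^2$ for $d\le d_L$, with $a_L,d_L>0$. As $\Phi_0(v_*)<0$, every admissible path meets the set $\{d=d_L\}$. This proves the claim.

**Step 2: a critical point with bounded $\mathcal B$.** Since $\int_0^1h'\le h(1)-h(0)<h_*$, there is $\tau\in(0,1)$ at which $h$ is differentiable and $h'(\tau)\le h_*$. Take $t_n\downarrow0$ and paths $\gamma_n$ such that
$$
\max\Phi_{\tau+t_n}\circ\gamma_n\le h(\tau+t_n)+t_n\le h(\tau)+(h_*+2)t_n .
$$
Every point of $\gamma_n$ at which $\Phi_\tau\ge h(\tau)-t_n$ then lies in the closed bounded set
$$
\mathcal N=\{\mathcal B\le h_*+3\}.
$$

We claim that there is a Palais–Smale sequence for $\Phi_\tau$ at level $h(\tau)$ whose distance to $\mathcal N$ tends to zero. Suppose not. Then the quantitative deformation lemma [W, Lemma 2.3] provides $\nu>0$ and a continuous self-map of $H^1(\mathbb T_L)$ with three properties:

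* it does not increase $\Phi_\tau$;
* it fixes every point of $\{\Phi_\tau\le0\}$;
* it sends $\mathcal N\cap\{\Phi_\tau\le h(\tau)+\nu\}$ into $\{\Phi_\tau\le h(\tau)-\nu\}$.

For large $n$, the image of $\gamma_n$ is an admissible path on which $\Phi_\tau\le h(\tau)-\min(\nu,t_n)$. This contradicts the definition of $h(\tau)$.

The derivative $\Phi_\tau'$ is the sum of a linear isomorphism and a compact map. So bounded Palais–Smale sequences have convergent subsequences. We obtain a critical point $v_L$ with
$$
0<\Phi_\tau(v_L)\le h_*,\qquad \varepsilon\,\mathcal E(v_L)+\tfrac12\int|\partial_yv_L|^2\le h_*+3 . \tag{18}
$$
With $\lambda=\varepsilon\tau$, it is a $C^2$ solution of
$$
(1+\lambda)v_{xx}+(1+\lambda+\tau)v_{yy}+icv_x+(1+\lambda)F_\lambda(|v|^2)v=0 .
$$
Put $\alpha=\big(1+\frac\tau{1+\lambda}\big)^{1/2}\in[1,\sqrt2]$. Then $u_L(x,y)=v_L(x,\alpha y)$ is a periodic solution of (1) for $(c_\lambda,F_\lambda)$.

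**Step 3: nonvanishing.** Fix $\varepsilon$. We claim that $\|1-|v_L|^2\|_\infty>\delta_0$ for large $L$.

Otherwise $v_L=|v_L|e^{i\theta}$ on $\mathbb R^2$. The phase $\theta$ increases by $2\pi n_1$ over a period in $x$ and by $2\pi n_2$ over a period in $y$, for some integers $n_1,n_2$. By the Cauchy–Schwarz inequality,
$$
\int|\partial_yv_L|^2\ge\tfrac12\int\theta_y^2\ge2\pi^2n_2^2L .
$$
Also, $\int\langle iv_L,\partial_xv_L\rangle=2\pi n_1L-\int(1-|v_L|^2)\theta_x$, so
$$
|\Phi_\tau(v_L)-\pi cn_1L|\le C\mathcal E(v_L)\le C/\varepsilon .
$$
For large $L$, (18) forces $n_1=n_2=0$. By Lemma 2, $u_L$ is a constant of modulus one. This contradicts $\Phi_\tau(v_L)>0$.

**Step 4: two limits.** Translate so that $|1-|u_L(0)|^2|\ge\delta_0$, and let $L\to\infty$ with $\varepsilon$ fixed. By Lemma 1, a subsequence converges in $C^2_{\rm loc}$ to a solution $u^\varepsilon$ for $(c_\lambda,F_\lambda)$, with some $\lambda\in[0,\varepsilon]$. By (18) and Fatou's lemma, $u^\varepsilon$ is a wave, and
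$$
K(u^\varepsilon)\le2\sqrt2\,(h_*+3),\qquad \big|1-|u^\varepsilon(0)|^2\big|\ge\delta_0 .
$$

The first bound does not depend on $\varepsilon$. So (3) and (10) bound $\mathcal E(u^\varepsilon)$ independently of $\varepsilon$. As $\varepsilon\to0$, a subsequence converges in $C^2_{\rm loc}$ to a solution $u$ for $(c,F)$. By Fatou's lemma, $u$ is a wave satisfying the same two inequalities. In particular it is nonconstant. ∎

## 7. Proof of Theorem B

Proposition 7 and (10) show that $\beta$ is finite and locally bounded above.

**Attainment and semicontinuity.** Let $c_n\to c\in(0,\sqrt2)$, and let $u_n$ be nonconstant waves of speed $c_n$ with $K(u_n)\to K_\infty<\infty$. By Lemma 2, we may translate so that $|1-|u_n(0)|^2|\ge\delta_0$. By Theorem A, the energies $\mathcal E(u_n)$ are bounded. By Lemma 1 and Fatou's lemma, a subsequence converges in $C^2_{\rm loc}$ to a nonconstant wave $u$ of speed $c$, and
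$$
\beta(c)\le K(u)\le K_\infty .
$$
For a minimizing sequence at speed $c$, this shows that $\beta(c)$ is attained. Hence $\beta(c)>0$. For minimizers at speeds $c_n\to c$, it shows that $\beta$ is lower semicontinuous.

**Strong convergence.** Let $(u_n)$ be a minimizing sequence, translated and converging to $u$ as above. Write $D_n,w_n$ for the densities $D,w$ of $u_n$.

Since $K(u_n)\to K(u)$, the weak convergence $\partial_yu_n\rightharpoonup\partial_yu$ is strong in $L^2$. By the $H^2$ bound of Lemma 1 and interpolation, it is strong in $H^1$.

There is $\rho_0$ such that $D_n\le D_0$ on $\{|x|+|y|>\rho_0\}$ for all large $n$. Otherwise, a subsequence of translates $u_n(z_n+\cdot)$, with $|z_n|\to\infty$, would converge to a wave with $D(0)\ge D_0$ and $K=0$. This is impossible.

For $\rho\ge\rho_0$, the region $\{|x|+|y|>\rho\}$ is the union of the lines $x-\sigma y=t$ with $\sigma=\pm1$ and $|t|>\rho$. Integrating Lemma 4(b) over these lines gives
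$$
\int_{|x|+|y|>\rho}D_n\le C\int_{|x|+|y|>\rho}w_n^2 .
$$
Because $\partial_yu_n$ converges in $H^1$, the right side tends to zero as $\rho\to\infty$, uniformly in $n$. Together with local convergence, this gives $\partial_xu_n-\partial_xu\to0$ and $|u_n|^2-|u|^2\to0$ in $L^2(\mathbb R^2)$. ∎
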